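\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\SF}{\mathcal S}
\newcommand{\RF}{\mathcal R}
\newcommand{\IF}{\mathcal I}
\newcommand{\PF}{\mathcal P}
\newcommand{\QF}{\mathcal Q}
\newcommand{\AF}{\mathcal A}
\newcommand{\T}{\mathbb T}
\newcommand{\hT}{\widehat{\mathbb T}}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cay}{\mathrm{Cay}}

\begin{document}

\title{A short proof of the characterisation of planar groups\\ by planar presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Georgakopoulos and Hamann characterised the finitely generated groups with a planar Cayley graph as those having a general planar presentation, and deduced that the planar Cayley graphs can be effectively enumerated. We give a short proof of their theorem. Both directions use the same surface, glued from hyperbolic polygons according to the data of the presentation. One follows from the mod~2 intersection form, and the other from an exchange argument for shortest closed geodesics.
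\end{abstract}

\section{Introduction}

A finitely generated group is \emph{planar} if it has a planar, locally finite Cayley graph. Droms et al.\ \cite{Droms,DSS2} asked whether these groups can be effectively enumerated. Georgakopoulos and Hamann \cite{GH1,GH2} answered this by introducing \emph{generic} and \emph{general planar presentations}, which an algorithm can recognise. Roughly speaking, such a presentation prescribes how to draw the edges around each vertex, and its relators do not cross when drawn accordingly. The purpose of this paper is to give a short proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{GH2}}]\label{main}
Let $\Gamma$ be a finitely generated group. Then $\Gamma$ has a planar Cayley graph if and only if it has a general planar presentation.
\end{thm}

As in \cite{GH2}, this follows from two statements about individual Cayley graphs, which also yield the effective enumeration (Corollary~\ref{enum}).

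\begin{thm}\label{graphs}
\begin{enumerate}[(i)]
\item Every generic planar presentation has a planar Cayley graph.
\item If the Cayley graph of $\Gamma$ with respect to a finite generating set $\SF_0$ is planar, then $\Gamma$ has a finite generic planar presentation in which every non-trivial element of $\SF_0$ is a generator or the inverse of one.
\end{enumerate}
\end{thm}

The original proof of (i) builds a carefully chosen embedding of a tree, adapts the planarity proof of \cite{GH1} to each block of the Cayley graph, and then reassembles the blocks. The original proof of (ii) relies on Hamann's theorem on nested generating sets of closed walks \cite{Hamann} and on Droms' theorem that planar groups are finitely presented \cite{Droms}. We use none of these results, and Droms' theorem is a consequence of our proof. Apart from basic facts about surfaces and the hyperbolic plane, we only need the classical theorems of Tutte, Whitney and Dirac--Schuster recalled in Section~\ref{secDef}.

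\subsection{The method and its sources}

The data of a presentation tell us how to glue right-angled hyperbolic polygons into a surface $F$. Relators become geodesics of $F$, and non-crossing relators become disjoint geodesics. For (i) we attach bands to $F$ until it is a thickening of the whole Cayley graph. Its homology is generated by curves with zero intersection numbers, so it has genus zero. For (ii) we take as relators the closed geodesics that are not consequences of smaller ones. Cutting and pasting shows that they are disjoint, and disjointness forces them to form finitely many orbits.

This point of view goes back to Maskit's planarity theorem \cite{Maskit}, which describes the planar regular covers of a surface by disjoint simple loops; see Bowditch \cite{Bowditch} for a modern account. That theorem was brought to bear on planar Cayley graphs by Droms \cite{Droms}, Dunwoody \cite{Dunwoody} and Georgakopoulos \cite{Kleinian}, but we do not invoke it. Exchanging arcs of shortest geodesics and rounding off the corners is a technique of Meeks and Yau \cite{MY}, and our finiteness argument is a version of Kneser's. Indecomposable closed walks come from \cite{Hamann}. The parity of crossings, and the use of Tutte's decomposition to add generators, are already present in \cite{GH1,GH2}. What we add is the band construction, which deals with all blocks and hinges at once without any equivariant choices, and a lexicographic weight that makes the relators non-crossing and turns them into cycles in a single step.

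\medskip
Sections~\ref{secDef} and~\ref{secPres} contain the definitions and the construction of the surface. The two parts of Theorem~\ref{graphs} are proved in Sections~\ref{secPlanar} and~\ref{secConverse}, and Theorem~\ref{main} is deduced in Section~\ref{secConc}. Section~\ref{secRem} shows, among other things, that the additional generators allowed in (ii) are necessary.

\section{Definitions}\label{secDef}

\subsection{Cayley graphs and group presentations}

Let $\PF=\langle\SF\mid\RF\rangle$ be a presentation of a group $\Gamma$, with $\SF$ finite. Let $\IF$ be the set of those $s\in\SF$ for which $s^2$ or $s^{-2}$ lies in $\RF$. The \emph{letters} are the elements of $\SF'=\SF\cup(\SF\setminus\IF)^{-1}$, and we put $s^{-1}=s$ for $s\in\IF$. The relators other than $s^{\pm2}$, $s\in\IF$, are called \emph{proper}. They are taken to be non-empty, cyclically reduced words in the letters.

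Let $\Phi=\langle\SF\mid s^2,\ s\in\IF\rangle$, and let $N$ be the kernel of $\Phi\to\Gamma$. We draw generators in $\IF$ as single undirected edges. Thus the Cayley graph $\T$ of $\Phi$ is a tree, and $\Cay(\PF)=N\backslash\T$. An edge of $\Cay(\PF)$ is \emph{degenerate} if its label lies in $\IF$ and is trivial in $\Gamma$. Such an edge is a loop. Loops and parallel edges have no effect on planarity.

\subsection{Graph-theoretical concepts}

In a tree-decomposition, the intersection of two adjacent bags is an \emph{adhesion set}. The \emph{torso} of a bag is the subgraph it induces, with each adhesion set in it made complete.

\begin{thm}[Tutte \cite{Tutte}; Droms, Servatius and Servatius \cite{DSS1}]\label{tutte}
Every $2$-connected, locally finite, simple graph $K$ has a tree-decomposition in which all adhesion sets have two vertices, every torso is a cycle or is $3$-connected, and the set of bags is invariant under $\mathrm{Aut}(K)$.
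\end{thm}

Each added edge of a torso can be replaced by a path in the branch of the decomposition behind it. So the torsos are planar if $K$ is.

\subsection{Embeddings and thickenings}

An embedding in the plane induces a \emph{rotation system}, which records the clockwise order of the edges at each vertex.

\begin{thm}[Whitney \cite{Whitney}; Imrich \cite{Imrich}]\label{whitney}
Any two plane embeddings of a $3$-connected, locally finite graph induce the same rotation system, up to reversing it at all vertices simultaneously.
\end{thm}

A \emph{thickening} of a locally finite graph is a surface made of one disc for each vertex, in which two boundary arcs are identified for each edge, all these arcs being disjoint. The graph lies in it as a deformation retract. A surface has \emph{genus zero} if all its compact connected subsurfaces are spheres with holes. By the classification of compact surfaces, this holds if and only if the intersection form on its first homology with coefficients in $\Z_2$ vanishes.

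The oriented thickening given by the rotation system of a plane embedding has genus zero. Conversely, a countable graph with a thickening of genus zero is planar, because a countable graph is planar whenever all its finite subgraphs are \cite{DS}.

\section{Planar presentations}\label{secPres}

\subsection{Generic and general planar presentations}

We recall the definitions of \cite{GH2}. \emph{Spin data} for $\PF$ consist of the following.
\begin{itemize}
\item Sets $B_1,\dots,B_k$ covering $\SF'$, such that the graph $X$ joining each $B_i$ to the letters it contains is a tree. In particular, two distinct letters lie in at most one common $B_i$.
\item A cyclic order $\sigma(i)$ on each $B_i$.
\item For each $i$ and each $s\in B_i$, an index $j=\mu(s,i)$ and a number $\tau(s,i)\in\{0,1\}$, such that
\begin{equation}\label{sym}
s^{-1}\in B_j,\qquad \mu(s^{-1},j)=i,\qquad \tau(s^{-1},j)=\tau(s,i).
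\end{equation}
\end{itemize}
A letter lying in several of the $B_i$ is a \emph{hinge}.

Let $\hT$ be the graph on $\Phi\times\{1,\dots,k\}$ in which $(g,i)$ is joined to $(gs,\mu(s,i))$ by an edge labelled $s$ for each $s\in B_i$. The projection $\hT\to\T$ is locally injective, so it embeds each component of $\hT$ as a subtree of $\T$. These subtrees are the \emph{pre-blocks} of \cite{GH2}.

Give the vertices of $\hT$ signs, so that the ends of the edge above have different signs exactly when $\tau(s,i)=1$. Draw each component in the plane, without accumulation points, so that the clockwise order at $(g,i)$ is $\sigma(i)$ or its reverse according to the sign. This drawing is unique up to reflection. Two double rays in one component \emph{cross} if one meets both sides of the other.

A proper relator $R=s_1\cdots s_n$ is \emph{blocked} if there are indices $i_1,\dots,i_n$ with $s_j\in B_{i_j}$ and $\mu(s_j,i_j)=i_{j+1}$ for all $j$ modulo $n$. These indices are unique, since $s_{j-1}^{-1}$ and $s_j$ are distinct letters in $B_{i_j}$. Reading $R$ periodically in both directions from a vertex $(g,i_1)$ then traces a double ray in $\hT$, which we call a \emph{relator line}.

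\begin{defi}\label{generic}
A \emph{generic planar presentation} is a presentation with spin data such that
\begin{enumerate}[(P1)]
\item every proper relator is blocked;
\item no two relator lines cross;
\item $\sum_j\tau(s_j,i_j)$ is even for every proper relator $s_1\cdots s_n$;
\item no relator is a subword of a rotation of another.
\end{enumerate}
A generator is \emph{obviously redundant} if it occurs in just one relator, and just once there. A \emph{general planar presentation} arises from a generic one by deleting an obviously redundant generator together with its relator, zero or more times.
\end{defi}

We have made two conventions of \cite{GH2} explicit, namely that proper relators are cyclically reduced, so that they trace double rays, and the rule \eqref{sym} for inverse letters. Moreover, crossings are tested in \cite{GH2} in a drawing of the whole of $\T$, with each pre-block drawn as above. That test implies (P2) whichever drawing is used. It is equivalent to (P2) when distinct pre-blocks do not cross each other, as in the drawing fixed in \cite[Section~4.1]{GH2}. Lemma~\ref{bands} below, applied with $N=1$, also produces such a drawing.

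The above notions, and the construction in Section~\ref{secSurf}, still make sense if $X$ is only a forest. This gives no new presentations:

\begin{lem}\label{forest}
Suppose that $\PF$ satisfies (P1)--(P4) for data in which $X$ is a forest. Then $\PF$ is a generic planar presentation for suitable spin data.
\end{lem}

\begin{proof}
Suppose that $B_i$ and $B_j$ lie in different components of $X$. Replace them by their disjoint union, ordered by listing $\sigma(i)$ and then $\sigma(j)$, and identify the indices $i$ and $j$ in $\mu$ and $\tau$. Then $X$ loses a component, and (P1), (P3) and (P4) are unaffected.

The new forest $\hT$ arises from the old one by identifying $(g,i)$ with $(g,j)$ for every $g$, and each old component keeps its drawing up to reflection. Two old components have no common edge, so they now share at most one vertex. Their edges at that vertex form two disjoint intervals of the cyclic order, so no crossing is created. Repeat until $X$ is connected.
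\end{proof}

\subsection{The surface of a presentation}\label{secSurf}

Fix a regular right-angled polygon $\Pi$ in the hyperbolic plane $\HH^2$ with at least $3|\SF'|+5$ sides. For each $i$, let $\Pi_i$ be an oriented copy of $\Pi$ in which $|B_i|$ sides are labelled by the letters of $B_i$ in the order $\sigma(i)$, with at least two unlabelled sides between consecutive labelled ones.

Take a copy of $\Pi_i$, called a \emph{tile}, for each vertex $(g,i)$ of $\hT$. For $s\in B_i$, glue side $s$ of the tile $(g,i)$ isometrically to side $s^{-1}$ of the tile $(gs,\mu(s,i))$, so that the two orientations match if and only if $\tau(s,i)=0$. We call the glued sides \emph{seams} and the resulting surface $D$.

Thus $D$ is a thickening of $\hT$ that realises the above drawing. The group $\Phi$ acts on $D$ by isometries and permutes the tiles freely. Each component of $D$ is complete and simply connected, and its boundary angles are $\pi/2$ or $\pi$. It is therefore isometric to a closed convex subset of $\HH^2$.

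\begin{lem}\label{straight}
For every double ray $L$ of $\hT$ there is a unique complete geodesic $L^*$ in $D$ that crosses exactly the seams of $L$, and it lies in the interior of $D$. Two double rays $L,M$ cross if and only if $L^*$ and $M^*$ are distinct and meet.
\end{lem}

\begin{proof}
View a component of $D$ inside $\HH^2$, and extend each seam to a complete line. This line separates the tiles on the two sides of the corresponding edge. Non-adjacent sides of $\Pi$ have a common perpendicular, so the lines of any two seams of a tile are at least some fixed $\delta>0$ apart. Hence the half-planes beyond the successive seams of a ray shrink to a single point of $\partial\HH^2$. Distinct ends of the tree give distinct points, in the cyclic order that these ends have in the drawing.

The only candidate for $L^*$ is the geodesic joining the two points given by $L$. It lies in $D$ by convexity. It crosses the seams whose lines separate these two points, and these are the seams of $L$. If it touched $\partial D$, it would be contained in $\partial D$, which is impossible because every straight piece of $\partial D$ ends in a corner. Finally, both conditions in the last assertion say that the ends of $L$ separate those of $M$ in the cyclic order.
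\end{proof}

Let $F=N\backslash D$. It is glued from tiles $(g,i)$, now with $g\in\Gamma$, by the same rule as $D$. If $s\in\IF$ is trivial in $\Gamma$ and $\mu(s,i)=i$, this rule glues a side to itself. That side is then folded at its midpoint if $\tau(s,i)=0$, and it remains part of the boundary if $\tau(s,i)=1$. In all cases $F$ is a surface, usually a disconnected one.

\section{Planarity of the Cayley graph of a generic planar presentation}\label{secPlanar}

In this section we prove Theorem~\ref{graphs}(i). Let $\PF$ satisfy (P1)--(P3), and let $G$ be $\Cay(\PF)$ with its degenerate edges deleted.

Let $L$ be the line of a proper relator $R$ read from $(g,i_1)$. The element $gRg^{-1}\in N$ translates $L$ along itself, and hence also $L^*$. One period of $L^*$ therefore projects to a closed curve in $F$, which we call a \emph{relator curve}.

\begin{lem}\label{zero}
Any two relator curves, distinct or not, have intersection number $0$ modulo $2$.
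\end{lem}

\begin{proof}
By (P2) and Lemma~\ref{straight}, the geodesics of any two relator lines are disjoint or equal. As $N$ permutes these geodesics, their images in $F$ are also disjoint or equal, and the image of $L^*$ is the quotient of $L^*$ by its stabiliser in $N$. Let $\gamma$ be a relator curve coming from $L$. If some element of the stabiliser reverses $L^*$, then the image is an arc, so $\gamma$ is null-homotopic and we are done.

Otherwise no non-trivial element of $N$ fixes a point of $L^*$. Indeed, such an element would swap the two tiles at a seam, and it would preserve $L^*$ by disjointness, so it would reverse $L^*$. Hence $D\to F$ is a local homeomorphism along $L^*$. The image of $L^*$ is thus a simple closed curve $c$ in the interior of $F$, and $\gamma$ runs around it $m$ times, say. By (P3), $\gamma$ preserves orientation, so $m$ is even or $c$ is two-sided. In both cases $\gamma\cdot c=m\,(c\cdot c)=0$. Every relator curve is disjoint from $c$ or is a multiple of $c$, and the claim follows.
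\end{proof}

The surface $F$ has $k$ tiles for each vertex of $G$. We now join them into one disc.

\begin{lem}\label{bands}
By attaching bands to $\partial F$ we can obtain a thickening $F^+$ of $G$. Each relator curve is homotopic in $F^+$ to the closed walk induced by its relator, with degenerate edges skipped.
\end{lem}

\begin{proof}
Let $e$ be an edge of $G$, leading from $g$ to $gs$, say. It gives rise to one seam of $F$ for each $B_i$ containing $s$. List these seams as $c_1,\dots,c_m$ in any order. Each is an arc with both ends on $\partial F$, and it has a \emph{tail side}, which is side $s$ of a tile $(g,i)$, and an opposite \emph{head side}. For each $j<m$, attach a thin band whose core joins an end of $c_j$ to an end of $c_{j+1}$, using no end twice. Twist it if necessary, so that one half of the band joins the two tail sides and the other half joins the two head sides. The seams and cores together form a single arc $c_e$.

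Next, let $s\in\IF$ be trivial in $\Gamma$, and let $g\in\Gamma$. The sides labelled $s$ of the tiles at $g$ are glued in pairs or to themselves. Attach bands to unlabelled sides of these tiles, so that the pairings and the bands together link the tiles $(g,i)$ with $s\in B_i$ in a path.

Do this for all $e$ and all such $g,s$, using disjoint attaching intervals, and call the result $F^+$. Cut $F^+$ along all the arcs $c_e$. What remains at $g\in\Gamma$ is the union of the tiles $(g,1),\dots,(g,k)$, each still a disc after any folding, joined by pairings, bands and half-bands. For each letter $s$, the joins made for $s$ link the tiles $(g,i)$ with $s\in B_i$ in a path. Now if we replace the star around each letter in the tree $X$ by a path through its leaves, we again obtain a tree. So the piece at $g$ is a disc.

These discs are glued along the disjoint arcs $c_e$, so $F^+$ is a thickening of $G$. A relator curve crosses the arcs $c_e$ in the order in which its walk traverses the edges $e$, which gives the second assertion.
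\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}(i)]
The closed walks induced by relators generate the first homology of $\Cay(\PF)$. After skipping degenerate edges they therefore generate $H_1(G;\Z_2)=H_1(F^+;\Z_2)$, and the relators $s^{\pm2}$ with $s\in\IF$ contribute nothing. So by Lemma~\ref{bands} this group is generated by relator curves. By Lemma~\ref{zero} its intersection form vanishes, that is, $F^+$ has genus zero. Hence $G$ is planar, and so is $\Cay(\PF)$.
\end{proof}

\section{Every planar group admits a generic planar presentation}\label{secConverse}

We now prove Theorem~\ref{graphs}(ii). For the trivial group we take $\langle a\mid a\rangle$. So let $\Gamma\neq1$, and let $G$ be the simple graph underlying the given planar Cayley graph.

\subsection{The spin data}

Apply Theorem~\ref{tutte} to one maximal $2$-connected subgraph of $G$ from each $\Gamma$-orbit, and translate the resulting decompositions by $\Gamma$. We call the torsos and the bridges of $G$ the \emph{parts}. Each part is an edge, a cycle or a $3$-connected planar graph, and $\Gamma$ permutes the parts. Their union $G^+\supseteq G$ is a simple Cayley graph of $\Gamma$. Two vertices that lie in two different bags form an adhesion set of both, so the parts are induced subgraphs of $G^+$.

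\begin{lem}\label{parts}
\begin{enumerate}[(a)]
\item $G^+$ is locally finite.
\item The incidence graph between the edges of $G^+$ and the parts is a forest.
\item Every chordless cycle of $G^+$ lies in a part.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to consider one maximal $2$-connected subgraph $K$ of $G$ together with its added edges.

(a) Let $v\in V(K)$. For any two neighbours of $v$ in $K$, fix a path joining them in $K-v$. If $\{v,w\}$ is an adhesion set, then $K-\{v,w\}$ is disconnected and each of its components contains a neighbour of $v$. So $w$ lies on one of these finitely many paths.

(b) The bags containing both ends of a given edge form a subtree of the decomposition tree. The subtrees of distinct edges are edge-disjoint, since adhesion sets have only two vertices. A cycle in the incidence graph would thus yield a closed trail in a tree.

(c) If a cycle lies in no bag, then some adhesion set separates two of its vertices. The edge joining the two vertices of that adhesion set is a chord.
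\end{proof}

Let $\SF$ contain one element of each pair $\{s,s^{-1}\}$ of neighbours of $1$ in $G^+$, and let $\IF$ be the set of involutions in $\SF$. This determines $\SF'$, $\Phi$ and $N$. By (a) and (b), only finitely many parts $H_1,\dots,H_k$ contain the vertex $1$. Fix a plane embedding of each. Let $B_i$ be the set of labels of the edges of $H_i$ at $1$, and let $\sigma(i)$ be their clockwise order. By (b), $X$ is a forest.

For $s\in B_i$, define $j=\mu(s,i)$ by $H_j=s^{-1}H_i$. If $H_i$ is $3$-connected, then by Theorem~\ref{whitney} multiplication by $s^{-1}$ maps the rotation system of $H_i$ to that of $H_j$ or to its reverse. Put $\tau(s,i)=0$ or $1$ accordingly. If $H_i$ is an edge or a cycle, put $\tau(s,i)=0$. Then \eqref{sym} holds.

Consider the surface $F=N\backslash D$ of these data. Since no letter is trivial in $\Gamma$, the group $N$ acts freely on $D$. So $F$ is a hyperbolic surface, on which $\Gamma$ acts by isometries. The tile $(g,i)$ represents the vertex $g$ of the part $gH_i$, and the seams represent the edges of the parts. By the choice of $\sigma$ and $\tau$, each component of $F$ is the thickening of a part given by a plane embedding. Hence \emph{$F$ has genus zero}.

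\subsection{The relators}

A closed curve in $F$ traces a closed walk in a part, whose word defines an element of $N$ up to conjugacy. If this element is non-trivial, then by Lemma~\ref{straight} the curve is freely homotopic to a unique closed geodesic, which traces the cyclic reduction of the walk. This geodesic is strictly shorter than the curve if the curve has a corner.

Let $\gamma$ be a piecewise geodesic path or closed curve that meets the seams finitely often. Its \emph{weight} is
\[
w(\gamma)=(\text{number of times $\gamma$ meets a seam},\ \text{length of }\gamma),
\]
where an endpoint on a seam counts $1/2$. Weights add under concatenation, and we compare them lexicographically. By the previous paragraph,
\begin{equation}\label{round}
\begin{minipage}{0.85\textwidth}
a closed curve with a corner is null-homotopic or is freely homotopic to a closed geodesic of smaller weight.
\end{minipage}
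\end{equation}

Call a closed geodesic \emph{indecomposable} if its word does not lie in the normal closure, in $\Phi$, of the words of the closed geodesics of smaller weight. This property is $\Gamma$-invariant. We regard geodesics as unoriented.

\begin{lem}\label{generate}
The words of the indecomposable geodesics generate $N$ as a normal subgroup of $\Phi$.
\end{lem}

\begin{proof}
Splitting closed walks at repeated vertices and along chords shows that $N$ is normally generated by the words of the chordless cycles of $G^+$. By Lemma~\ref{parts}(c), these are words of closed geodesics. For each $n$, only finitely many $\Gamma$-orbits of closed geodesics meet the seams $n$ times. So the weights of closed geodesics are well-ordered, and the claim follows by induction on the weight.
\end{proof}

\begin{lem}\label{disjoint}
Every indecomposable geodesic traces a cycle, and is therefore simple. Distinct indecomposable geodesics are disjoint.
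\end{lem}

\begin{proof}
If the walk of a closed geodesic repeats a vertex, then it splits into two closed walks with fewer edges. Each of these is null-homotopic or reduces to the walk of a geodesic of smaller weight. So the given geodesic is not indecomposable.

Now suppose that distinct indecomposable geodesics $\alpha$ and $\beta$ meet. They do so transversally, and in an even number of points because $F$ has genus zero. Pick two such points $p\neq q$. They divide $\alpha$ into $p$--$q$ arcs $\alpha_1,\alpha_2$, and $\beta$ into $p$--$q$ arcs $\beta_1,\beta_2$. By symmetry we may assume that $\beta_1$ has the least weight of the four. For $j=1,2$, the closed curve $\gamma_j=\alpha_j\beta_1^{-1}$ has a corner at $p$, and
\[
w(\gamma_j)=w(\alpha_j)+w(\beta_1)\le w(\alpha_1)+w(\alpha_2)=w(\alpha).
\]
But $\alpha$ is homotopic to $\gamma_1\gamma_2^{-1}$. By \eqref{round}, this contradicts the indecomposability of $\alpha$.
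\end{proof}

\begin{lem}\label{finite}
The indecomposable geodesics form at most $d(d-1)$ orbits under $\Gamma$, where $d=|\SF'|$.
\end{lem}

\begin{proof}
Let $\AF$ be a union of finitely many of these orbits. It meets each tile in finitely many disjoint chords, each joining two distinct seams. The chords of a tile that join the same two seams are \emph{parallel}, and they lie side by side. Call the first and the last of them \emph{extreme}.

Suppose that some $\alpha\in\AF$ has no extreme chord, and fix one of the two sides of $\alpha$. Every chord of $\alpha$ then has a next parallel chord on that side. No chord ends between the two, since it would be trapped between them and hence be parallel to them. So these neighbouring chords fit together across the seams. They form a closed geodesic other than $\alpha$ that traces the same cycle as $\alpha$, contradicting uniqueness.

Thus each orbit in $\AF$ has an extreme chord in one of the tiles $(1,i)$. Since two letters lie in at most one common $B_i$, these tiles contain at most $2\binom d2$ extreme chords altogether.
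\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}(ii)]
Let $\RF$ consist of the words $s^2$, $s\in\IF$, and of the word of one indecomposable geodesic from each orbit. By Lemmas~\ref{generate} and~\ref{finite}, $\langle\SF\mid\RF\rangle$ is a finite presentation of $\Gamma$. Every non-trivial element of $\SF_0$ is a letter, since $G\subseteq G^+$.

The proper relators are words of closed curves in $F$, so (P1) holds. As $F$ is orientable, so does (P3). For every relator line $L$, the geodesic $L^*$ projects onto an indecomposable geodesic. By Lemma~\ref{disjoint}, any two such $L^*$ are disjoint or equal, so Lemma~\ref{straight} gives (P2).

For (P4), recall that each proper relator traces a cycle of the simple graph $G^+$. It therefore has at least three letters, and no shorter non-empty subword of a rotation of it is trivial in $\Gamma$. Moreover, the word of a closed geodesic determines its orbit, so no proper relator is a rotation of another. This proves (P4), and Lemma~\ref{forest} completes the proof.
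\end{proof}

\section{Conclusions}\label{secConc}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Gamma$ is planar, then by Theorem~\ref{graphs}(ii) it has a generic planar presentation, and this is in particular a general one. Conversely, deleting an obviously redundant generator with its relator does not change the group, and it only removes edges from the Cayley graph. So every general planar presentation has a planar Cayley graph by Theorem~\ref{graphs}(i).
\end{proof}

\begin{cor}[\cite{GH2}]\label{enum}
The planar, locally finite Cayley graphs, and hence the planar groups, can be effectively enumerated.
\end{cor}

\begin{proof}
For a finite presentation with spin data, (P1), (P3) and (P4) are finite checks. So is (P2): lines of relators of lengths $m$ and $n$ coincide if they share $mn$ consecutive edges, so up to the action of $\Phi$ any crossing is visible within bounded distance of a vertex $(1,i)$. We can thus list the finite generic planar presentations $\QF$.

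For all such $\QF$ and all finite presentations $\PF$ in parallel, search for an isomorphism between their groups that maps each generator of $\PF$ to $1$ or to a letter of $\QF$. Such an isomorphism has a finite certificate, consisting of its inverse and derivations of finitely many identities. Output $\PF$ when one is found. Up to loops and parallel edges, $\Cay(\PF)$ is then a subgraph of $\Cay(\QF)$, so it is planar by Theorem~\ref{graphs}(i). By Theorem~\ref{graphs}(ii), every planar, locally finite Cayley graph has a finite presentation, and every such presentation is eventually output.
\end{proof}

\section{Further remarks}\label{secRem}

Theorem~\ref{graphs}(i) extends to countably infinite generating sets. Indeed, each finite subgraph of $\Cay(\PF)$ already occurs in the Cayley graph of a finite subpresentation, and Lemma~\ref{forest} applies to the restricted data.

It is asked in \cite[Section~7]{GH2} whether the number of relators in a planar presentation can be bounded in terms of the degree of the Cayley graph. If $G$ is simple and $3$-connected of degree $d$, then $G^+=G$, and Lemma~\ref{finite} gives the bound $d^2$, including the relators $s^2$.

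Finally, we comment on the additional generators in Theorem~\ref{graphs}(ii). In \cite{GH2} they are removed at the end, to obtain a presentation of the given Cayley graph itself. This can always be done by Tietze transformations, which substitute words in $\SF_0$ for them. Deleting obviously redundant generators does not always suffice, although this has no effect on Theorem~\ref{main} or Corollary~\ref{enum}.

\begin{exa}
Let $G$ be the Cayley graph of $\langle a,c,d\mid a^4,\ a^2c^{-2},\ a^2d^{-2}\rangle$, and let $b=a^2$. Then $G$ arises from the $3$-regular tree by replacing each vertex with a pair $\{g,gb\}$ and each edge with a $K_{2,2}$. Joining each pair by an edge gives copies of $K_4$ glued along edges in a tree-like way, so $G$ is planar. Neither a vertex nor a pair of adjacent vertices separates $G$. We claim that $G$ has no general planar presentation on the generators $a,c,d$. Suppose it has one, and consider the spin data of the generic presentation from which it arises.

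Suppose first that two letters $t,t'\in\{a^{\pm1},c^{\pm1},d^{\pm1}\}$ lie in no common $B_i$. Then some letter $h$ separates them in $X$. Let $Y$ be the component of $X-h$ containing $t$, and let $B_i$ be the neighbour of $h$ in $Y$. Let $E$ be the set of edges of $G$ at $1$ with labels in $Y$. If $h$ is one of our six letters, add to $E$ the edges at the vertex $h$ whose labels lie in the component of $X-h^{-1}$ containing $B_{\mu(h,i)}$. By (P1), every relator walk uses $E$ an even number of times, so $E$ is an edge cut. Hence the vertices $t$ and $t'$ are separated in $G$ by $\{1\}$ or by the adjacent pair $\{1,h\}$, a contradiction.

As $X$ is a tree, all six letters therefore lie in a single $B_i$, and the relators use only this index. Restrict the data to these letters. Then $k=1$, and by Section~\ref{secPlanar} the surface $F=F^+$ is a thickening of $G$ of genus zero. Since $b=a^2$, the labels have the same cyclic order at $1$ and at $b$ in this surface. However, the sets $\{a,a^3\}$, $\{c,c^3\}$ and $\{d,d^3\}$ lie in three different components of $G-\{1,b\}$. So there are three independent $1$--$b$ paths, the first of which leaves both $1$ and $b$ by the letter $a$, the second by $c$, and the third by $d$. In genus zero, these paths have opposite cyclic orders at their two ends, a contradiction.
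\end{exa}

\end{document}
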